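# Exact Mean Transmission and Critical Length of Periodic and Random Systems with Gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean logarithm of the transmission coefficient $T$ is obtained at every length $L$ for one-dimensional systems with gain. For a random-phase chain we prove an identity that holds for any scatterer strength, any end reflectivities and any profile of gain and loss. For uniform gain it becomes
$$\langle\ln T\rangle=c_0+(\xi_1^{-1}-\xi_0^{-1})L-2\xi_1^{-1}\langle(L-\tau-\tau')_+\rangle .$$
Here $\xi_0$ and $\xi_1$ are the localization and gain lengths, and $\tau,\tau'$ are the independent distances from the two ends at which the reflection coefficient reaches unity. The same law is derived for the weakly disordered many-layered and tight-binding models at generic frequencies in a band. It shows that $\langle\ln T\rangle$ is concave and that the critical length is $L_c=\langle\tau+\tau'\rangle$. For weak disorder $L_c$ is found in closed form from the periodic to the localized regime, and the distribution of $\tau$ is also given.

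PACS number(s): 42.25.Dd, 42.55.Zz, 72.15.Rn, 05.40.-a

## I. Introduction

The competition between localization and coherent amplification in one dimension is understood in several limits. With absorption, $\langle\ln T\rangle$ is linear in the length [1]. With gain, a long sample has a known distribution of reflection [2], and its transmission decays at the rate $1/\xi_0+1/\xi_1$ [3,4]. In a short sample the gain enhances the transmission instead. The two regimes meet at a critical length $L_c$, which Zhang [3], following Letokhov [5], estimated as $\sqrt{\xi_0\xi_1}$. It has also been studied numerically [6].

Jiang and Soukoulis [7] considered disorder on a periodic background, where the critical length has a finite value $L_c^0$ even without disorder. They found numerically that the short-length slope is $1/\xi_1-1/\xi_0$. By adding two phenomenological quality factors they proposed
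$$L_c=-\zeta+\sqrt{\zeta^2+\xi_0\xi_1/\alpha_0},\qquad \zeta=\frac{\xi_0\xi_1}{2\alpha_0L_c^0},\qquad \alpha_0=0.7. \tag{1}$$

The closest analytical results are the following. For weak disorder and reflectionless ends, Paasschens, Misirpashaev and Beenakker [4] obtained the two straight asymptotes of $\langle\ln T\rangle$ and estimated $L_c$ from their intersection. Fyodorov and Meibohm [8] and Fyodorov [9] treated the related problem of resonances in a weakly disordered sample closed at one end. Reference [9] includes finite length and an imperfect contact, and describes the narrowest resonances by a first-passage law. We know of no formula for the whole curve $\langle\ln T\rangle$ in a sample open at both ends, nor of one that allows strong scatterers or nonuniform gain.

In this paper we derive such a formula, Eq. (9). The lossless random-phase chain is solved by averaging one phase at a time [10], but that argument breaks down once a reflection coefficient exceeds unity. We overcome this with a functional of the reflection amplitudes on both sides of a cut, whose mean is unchanged by every scatterer. Among the consequences is Eq. (20), which replaces Eq. (1) and has no fitting parameter.

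Section II defines the models. Section III treats periodic systems, and Sec. IV treats random systems and their critical length. Section V gives the probability distribution that governs the crossover. Section VI contains our conclusions.

## II. Theoretical Models

### A. Many-layered and tight-binding models

These are the models of Ref. [7]. Lengths are counted in cells, and $u_n$ denotes independent numbers uniform on $(-1/2,1/2)$.

A cell of the many-layered model has two layers, with dielectric constants $\varepsilon_{1,2}-i\varepsilon''$ and thicknesses $a$ and $b_0(1+Wu_n)$. The outer medium has dielectric constant $\varepsilon_1$. The tight-binding model has unit hopping and site energies $Wu_n$, with an amplifying imaginary part of size $\eta$. It is attached to perfect leads.

We work inside a band of the clean lossless system, with Bloch phase $K$ per cell, and assume $e^{4iK}\ne1$. This excludes the band edges and the anomalous point $K=\pi/2$. In the basis of flux-normalized Bloch waves, lossless transfer matrices belong to $SU(1,1)$, and a clean cell is $\Lambda=e^{iK\sigma_3}$.

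The change to the outer plane waves acts as a lossless mirror at each end. We denote the moduli of the two reflection amplitudes by $\rho,\rho'<1$. For the layered model $\rho^2=\rho'^2=(C-1)/(C+1)$, where $C=|{\rm Im}\,M_{11}/\sin K|$ and $M$ is the clean lossless cell matrix in the plane-wave basis. For the tight-binding model $\rho=\rho'=0$.

The *weak-disorder limit* is $W\to0$ with the gain, the frequency detuning and $1/L$ all proportional to $W^2$. A cell then has transfer matrix
$$\Lambda\exp[WX_n+W^2Y_n+O(W^3)]. \tag{2}$$
The pairs $(X_n,Y_n)$ are bounded, traceless, independent and identically distributed. The matrix $X_n\in su(1,1)$ has zero mean, and we assume $\langle|(X_n)_{12}|^2\rangle>0$. Gain and detuning enter through a nonrandom part of $Y_n$. We define
$$\xi_0^{-1}=W^2\langle|(X_n)_{12}|^2\rangle,\qquad \xi_1^{-1}=2W^2\,{\rm Re}\,(Y_n)_{11},\qquad q=\xi_0/\xi_1 . \tag{3}$$
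To leading order $1/\xi_1$ is twice the imaginary part of the Bloch phase, in absolute value. For the tight-binding model $\xi_0=48\sin^2K/W^2$ and $\xi_1=|\sin K|/\eta$.

For these two models, $\langle\cdots\rangle$ includes an average over one Fabry–Perot fringe. That is, the frequency is detuned so that $K$ shifts by an amount $\delta$ uniform on $(0,\pi/L)$.

### B. Random-phase chain

Lossless scatterers are placed at $0=x_0<x_1<\dots<x_N=L$. Their reflection amplitudes have moduli $s_j\in[0,1)$, with $s_0=\rho$ and $s_N=\rho'$. The round-trip phases $\varphi_1,\dots,\varphi_N$ of the segments are independent and uniform, and they absorb the phases of the scatterers. The intensity gain per unit length, $g(x)$, is bounded and may have either sign. Put
$$S_j=\begin{pmatrix}1&s_j\\ s_j&1\end{pmatrix},\qquad P_j=\begin{pmatrix}z_j&0\\0&1\end{pmatrix},\qquad z_j=\exp\Big(i\varphi_j+\int_{x_{j-1}}^{x_j}g\,dx\Big). \tag{4}$$
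The transfer matrices are $(1-s_j^2)^{-1/2}S_j$ and $z_j^{-1/2}P_j$. Hence
$$\ln T=\sum_{j=0}^N\ln(1-s_j^2)+\int_0^Lg\,dx-2\ln|D|,\qquad D=(S_NP_N\cdots S_1P_1S_0)_{22}. \tag{5}$$

Cut the product at a point $x$ inside a segment, dividing the gain of that segment between the two sides. The factors lying to the left of $x$ give a column $(\alpha,\beta)^T$. Those lying to the right give a row $(\alpha',\beta')$. We have
$$D=\alpha\alpha'+\beta\beta',\qquad r=\alpha/\beta,\qquad r'=\alpha'/\beta'. \tag{6}$$
Up to phases, $r(x)$ and $r'(x)$ are the reflection amplitudes of the two pieces as seen from the cut.

## III. Periodic Systems

We shall repeatedly use Jensen's formula,
$$\int_0^{2\pi}\frac{d\varphi}{2\pi}\ln|A+Be^{i\varphi}|=\ln\max(|A|,|B|). \tag{7}$$

A weakly amplifying periodic system is a single segment of Bloch propagation between two mirrors. Thus $D=1+\rho\rho'e^{L/\xi_1+i\varphi}$. With the notation $v_+=\max(v,0)$, Eq. (7) gives
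$$\langle\ln T\rangle=\ln[(1-\rho^2)(1-\rho'^2)]+\frac L{\xi_1}-\frac2{\xi_1}(L-L_c^0)_+,\qquad L_c^0=\xi_1\ln\frac1{\rho\rho'} . \tag{8}$$
For equal ends $L_c^0=\xi_1\ln[(C+1)/(C-1)]$, which is the form found in Ref. [7].

Notice that $|r(x)|=\rho e^{x/\xi_1}$ reaches unity at $x=\xi_1\ln(1/\rho)$. So $L_c^0$ is the sum of the two distances, one from each end, over which the reflection grows to unity. We now show that this description remains exact in the presence of disorder.

## IV. Random Systems

### A. Transmission at arbitrary length

Let $p(x)$ and $p'(x)$ be the probabilities that $|r(x)|>1$ and $|r'(x)|>1$. Our main result is that every random-phase chain satisfies
$$\boxed{\;\langle\ln T\rangle=\sum_{j=0}^N\ln(1-s_j^2)+\int_0^Lg(x)\,[1-2p(x)p'(x)]\,dx.\;} \tag{9}$$

By Eq. (5), we must prove that $\langle\ln|D|\rangle=\int gpp'\,dx$. Consider
$$\Phi(x)=\ln\max\{\,|\beta|,\ |\alpha|\min(1,|r'|)\,\}. \tag{10}$$
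It is bounded above, and it is at least $\ln|\beta|$. Since $\beta$ is a polynomial in the $z_j$ with constant term 1, $\Phi$ is integrable over the phases. We follow its mean from one end to the other.

*The ends.* Just to the right of $x=0$ we have $(\alpha,\beta)=(\rho,1)$, so $\Phi=0$. Just to the left of $x=L$ we have $(\alpha',\beta')=(\rho',1)$, so $\Phi=\ln\max(|\beta|,\rho'|\alpha|)$. By Eq. (7), this is the average of $\ln|D|$ over $\varphi_N$.

*Inside segment $j$.* Here $|\beta|$ and $|\alpha r'|$ are constant, while $d\ln|\alpha|=g\,dx$. Since $e^\Phi=\max\{|\beta|,\min(|\alpha|,|\alpha r'|)\}$, for almost every $x$ we have $d\Phi/dx=g$ if both $|r|>1$ and $|r'|>1$, and $d\Phi/dx=0$ otherwise. The borderline sets $|r|=1$ and $|r'|=1$ do not matter, because $g=0$ almost everywhere on them.

The modulus $|r|$ depends only on $\varphi_1,\dots,\varphi_{j-1}$, and $|r'|$ only on $\varphi_{j+1},\dots,\varphi_N$. They are therefore independent, and $d\langle\Phi\rangle/dx=gpp'$.

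*Across scatterer $j$, for $0<j<N$.* Let $(\alpha,\beta)$ be the column just to its left and $(\alpha',\beta')$ the row just to its right. Put $\tilde\alpha=\alpha+s_j\beta$ and $\tilde\beta=\beta+s_j\alpha$, and likewise for the primed quantities. Then
$$D=\alpha\tilde\alpha'+\beta\tilde\beta'=\tilde\alpha\alpha'+\tilde\beta\beta',\qquad |\tilde\alpha|^2-|\tilde\beta|^2=(1-s_j^2)(|\alpha|^2-|\beta|^2).$$
The second relation and its primed version show that a scatterer never carries $r$ or $r'$ across the unit circle.

Fix all phases except $\varphi_j$ and $\varphi_{j+1}$. These two rotate $\alpha$ and $\alpha'$ independently and leave $|r|$ and $|r'|$ fixed. There are three cases.

(i) If $|r|\le1$, then $\Phi$ jumps from $\ln|\beta|$ to $\ln|\beta+s_j\alpha|$. These have the same mean, by Eq. (7).

(ii) If $|r|>1$ and $|r'|>1$, then $\Phi$ jumps from $\ln|\alpha|$ to $\ln|\alpha+s_j\beta|$. Again the means agree.

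(iii) If $|r|>1$ and $|r'|\le1$, the values before and after the scatterer are
$$\ln\max(|\beta\tilde\beta'|,|\alpha\tilde\alpha'|)-\ln|\tilde\beta'|\qquad\text{and}\qquad\ln\max(|\tilde\beta\beta'|,|\tilde\alpha\alpha'|)-\ln|\beta'| .$$
The two leading terms are the averages of $\ln|D|$ over $\varphi_j$ and over $\varphi_{j+1}$, respectively. They coincide after both phases are averaged. The average of $\ln|\tilde\beta'|$ is $\ln|\beta'|$, so the last terms agree as well.

Thus $\langle\Phi\rangle$ has no jumps. It starts at zero, has derivative $gpp'$, and ends at $\langle\ln|D|\rangle$. This proves Eq. (9).

### B. Short and long systems

Now take $g=1/\xi_1>0$ and unit spacing. Let the interior $s_j$ be independent and identically distributed, with $s_j\le s_{\max}<1$ and $1/\xi_0=-\langle\ln(1-s_j^2)\rangle>0$. The two sides of a cut remain independent, so Eq. (9) can be averaged over the $s_j$.

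The modulus $|r|$ grows inside segments and cannot cross unity at a scatterer. It therefore crosses unity at most once. Let $\tau$ be the crossing distance in a semi-infinite chain with end mirror $\rho$. Let $\tau'$ be the same distance in an independent chain with mirror $\rho'$. Then $p(x)={\rm Prob}(\tau<x)$ and $p'(x)={\rm Prob}(\tau'<L-x)$, and Eq. (9) becomes
$$\boxed{\;\langle\ln T\rangle=c_0+\Big(\frac1{\xi_1}-\frac1{\xi_0}\Big)L-\frac2{\xi_1}\big\langle(L-\tau-\tau')_+\big\rangle.\;} \tag{11}$$
The constant is $c_0=\ln[(1-\rho^2)(1-\rho'^2)]+1/\xi_0$. Its last term appears because there are $L-1$ interior scatterers.

Regarded as a function of continuous $L$, Eq. (11) has slope
$$\frac1{\xi_1}-\frac1{\xi_0}-\frac2{\xi_1}\,{\rm Prob}(\tau+\tau'\le L). \tag{12}$$
The curve is therefore concave. Its initial slope is the one found numerically in Ref. [7]. It rises to a peak precisely when $q>1$, and the peak lies where the probability in Eq. (12) reaches $(1-1/q)/2$.

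We show below that $\tau$ has a finite mean. For long systems this gives
$$\langle\ln T\rangle=c_0-\Big(\frac1{\xi_1}+\frac1{\xi_0}\Big)L+\frac{2L_c}{\xi_1}+o(1),\qquad L_c=\langle\tau\rangle+\langle\tau'\rangle . \tag{13}$$
The short- and long-length asymptotes intersect at $L=L_c$, which we take as the definition of the critical length.

The same quantity counts lasing modes. Add $2k(x_j-x_{j-1})$ to each $\varphi_j$, so that uniform gain is equivalent to ${\rm Im}\,k=-g/2$. The resonances are the zeros of $D$ in the $k$ plane. As in Refs. [8,9], their mean density is $1/2\pi$ times the Laplacian of $\langle\ln|D|\rangle$. This mean is independent of ${\rm Re}\,k$ and vanishes for ${\rm Im}\,k\ge0$. Wherever the derivative exists, the mean number of modes above threshold per unit $k$ is therefore
$$n(g)=\frac1\pi\frac{\partial}{\partial g}\Big[g\,\big\langle(L-\tau-\tau')_+\big\rangle\Big], \tag{14}$$
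where $\tau$ and $\tau'$ depend on $g$.

For weak gain and any fixed scatterer strength we find
$$L_c=2\xi_0\ln\xi_1+O(1),\qquad \xi_1\to\infty. \tag{15}$$

To prove this, let $V=-\ln(1-|r|^2)$, observed just after each scatterer, and put $h=-\ln(1-e^{-2/\xi_1})$. Let $n_*$ be the first step at which $V>h$. Then $n_*\le\tau\le n_*+1$.

A scatterer changes $V$ by $-\ln(1-s^2)+\ln|1+sr|^2$. This change is bounded in absolute value by a constant $c_1$, and by Eq. (7) its conditional mean is $1/\xi_0$. Starting from $V\le h$, a segment raises $V$ by a nonnegative amount of at most $-\ln(1-e^{V-h})$. We truncate this rise at the level $h+c_1+1$, which does not alter $n_*$.

Optional stopping, from an initial value $V_0\le h$, gives
$$\langle n_*\rangle/\xi_0+\langle\text{total rise due to gain}\rangle=\langle V_{n_*}\rangle-V_0,\qquad h<V_{n_*}\le h+2c_1+1 .$$
In particular $\langle\tau\rangle$ is finite. Apply the same relation at the first visit to the interval $h-m-1<V\le h-m$, for $m=0,1,\dots$. The mean number of visits to this interval before $n_*$ is then at most $\xi_0(m+2c_1+2)$. Each visit contributes $O(e^{-m})$ to the rise due to gain, so the mean total rise is bounded uniformly in $\xi_1$. Hence $\langle\tau\rangle=\xi_0h+O(1)$, which proves Eq. (15).

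### C. Weak disorder on a periodic background

We next show that Eq. (11) holds for both models of Sec. II A in the weak-disorder limit, with $c_0=\ln[(1-\rho^2)(1-\rho'^2)]$. Measure $x$ in units of $\xi_0$. Then $\tau$ is the point at which the Itô process
$$dr=(q-1)r\,dx+dB-r^2\,d\bar B,\qquad |r(0)|=\rho, \tag{16}$$
first reaches the unit circle. Here $B$ is a complex Brownian motion with $|dB|^2=dx$ and $(dB)^2=0$.

We use the following standard limit theorem [11]. Suppose that independent matrices differ from the identity by $O(W)$, with mean difference $O(W^2)$. Suppose also that the partial sums of the means and covariances of these differences converge on the scale $n\propto W^{-2}$. Then the products converge in law to the solution of the corresponding linear stochastic equation.

*The limit of the transfer matrix.* Multiply the product of the first $n$ matrices (2) by $\Lambda^{-n}$. The off-diagonal entries of $X_n$ and $Y_n$ acquire factors $e^{\mp2iK(n-1)}$. The partial sums of $e^{2iKn}$ and $e^{4iKn}$ are bounded. Consequently the off-diagonal part of $Y_n$ drops out, and the off-diagonal noise becomes isotropic and independent of the diagonal noise. In Stratonovich form, the limit is
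$$dM=\Big[\frac q2\sigma_3\,dx+i\sigma_3\,d\theta+\sigma_+dB+\sigma_-d\bar B\Big]\circ M. \tag{17}$$
The matrices $\sigma_\pm$ are the two off-diagonal matrix units. The phase $\theta$ is $\delta\xi_0x$ plus a real Brownian motion with drift, independent of $B$.

Write $M=e^{i\theta\sigma_3}M^0$. Then $M^0$ obeys Eq. (17) with $\theta=0$ and a rotated Brownian motion, which is again independent of $\theta$. The fringe average makes the total round-trip phase uniform. The limiting system is thus $M^0$ placed between the two mirrors, with one independent uniform phase. Itô's formula, applied to the ratio of the two components of a solution, gives Eq. (16).

*Comparison with the chain.* Take a random-phase chain with $N$ equal segments and interior $s_j^2=L/(N\xi_0)$. Commute all its phases to the right end. The scatterers acquire independent uniform off-diagonal phases, and one uniform phase remains. By the same theorem, this chain converges as $N\to\infty$ to the same limiting system.

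For a solution $(A_+,A_-)$ of Eq. (17),
$$d(|A_+|^2-|A_-|^2)=q(|A_+|^2+|A_-|^2)\,dx .$$
So $|r|$ passes through unity only once. The probabilities $p$ and $p'$ of the chain therefore converge at all but countably many $x$. By dominated convergence, the right side of Eq. (9) tends to that of Eq. (11).

*Convergence of the mean logarithm.* It remains to control the logarithmic singularities. In each model the inverse transmission amplitude $f$ is analytic in the scaled detuning $w=\delta L$. Independence of the factors bounds $\langle|f(w)|^2\rangle$ uniformly on any fixed disc. The mean-value inequality then bounds $\langle f_{\max}^2\rangle$, where $f_{\max}$ is the maximum of $|f|$ on a smaller disc.

Choose a fixed $w_0$ far enough into the absorbing half-plane that the detuning outweighs the gain. Flux conservation bounds $|f(w_0)|$ below by a positive constant. The Poisson–Jensen formula, on a large disc centered at $w_0$, now gives
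$$\int_0^\pi(\ln|f|)^2\,dw\le{\rm const}\,[1+(\ln f_{\max})_+]^2 .$$
Hence $\langle(\ln T)^2\rangle$ is uniformly bounded, and convergence in law implies convergence of $\langle\ln T\rangle$. This also applies to the chain, where a real detuning only shifts uniform phases. All three models therefore have the same limit, namely Eq. (11).

### D. Critical length

By Eq. (16), the variable $\lambda=|r|^2/(1-|r|^2)$ is a diffusion with generator
$$\mathcal A=e^{-2q\lambda}\frac{d}{d\lambda}\,\lambda(1+\lambda)e^{2q\lambda}\frac d{d\lambda}. \tag{18}$$
This is the known reflection diffusion of Refs. [2,4]. It starts at $\lambda_0=\rho^2/(1-\rho^2)$ and reaches infinity at $x=\tau$.

For a bounded continuous function $\psi$,
$$\Big\langle\int_0^\tau\psi(\lambda(x))\,dx\Big\rangle=\int_{\lambda_0}^\infty\frac{e^{-2q\lambda}\,d\lambda}{\lambda(1+\lambda)}\int_0^\lambda e^{2q\mu}\psi(\mu)\,d\mu . \tag{19}$$
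Indeed, as a function of $\lambda_0$ the right side is bounded, regular at zero and zero at infinity, and $\mathcal A$ maps it to $-\psi$. Dynkin's formula then proves Eq. (19).

Taking $\psi=1$ and restoring units gives
$$\boxed{\;\langle\tau\rangle=\frac{\xi_1}2\int_{\lambda_0}^\infty\frac{1-e^{-2q\lambda}}{\lambda(1+\lambda)}\,d\lambda=\frac{\xi_1}2\Big[\ln\frac1{\rho^2}-E_1(2q\lambda_0)+e^{2q}E_1\big(2q(1+\lambda_0)\big)\Big],\;} \tag{20}$$
where $E_1$ is the exponential integral. The critical length is Eq. (20) plus the same expression for $\rho'$. Disorder always lowers it below $L_c^0$.

For $\rho=\rho'=0$ we get $L_c=\xi_1[\gamma_E+\ln2q+e^{2q}E_1(2q)]$, where $\gamma_E$ is Euler's constant. Equation (13) then reproduces exactly the offset that Ref. [4] obtained by a different method.

For equal ends the limiting forms are
$$L_c\simeq\begin{cases}L_c^0,& q\rho^2\gg1,\\[2pt] \xi_1(\ln2q+\gamma_E),&1\ll q\ll\rho^{-2},\\[2pt] 2\xi_0\Big(\ln\dfrac{1-\rho^2}{2q}+1-\gamma_E\Big),&q\ll1 .\end{cases} \tag{21}$$

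Equation (1) differs from this at both extremes. As $q\to0$ it overestimates $L_c$ by a factor of order $q^{-1/2}/\ln(1/q)$. For weak end reflection it places the onset of periodic behavior at $q\sim(L_c^0/\xi_1)^2$, whereas the onset is at $q\sim\rho^{-2}=e^{L_c^0/\xi_1}$. The latter scale is consistent with the reflection data of Ref. [7]. There $L_c^0/\xi_1\simeq7$, and the reflection settled at its periodic value only for $q$ of order $10^3$.

## V. Probability Distribution of the Crossing Length

The whole curve (11) is fixed by the law of $\tau$, which we now determine for the process (16). In units of $\xi_0$, and for $\nu\ge0$,
$$\langle e^{-\nu\tau}\rangle=\frac{F(\lambda_0)}{F(\infty)},\qquad F=\sum_{n\ge0}\nu^nF_n, \tag{22}$$
where $F_0=1$ and
$$F_{n+1}(\lambda)=\int_0^\lambda\frac{e^{-2q\mu}\,d\mu}{\mu(1+\mu)}\int_0^\mu e^{2qv}F_n(v)\,dv .$$

The $F_n$ are nondecreasing and $F_1$ is bounded. Induction gives $F_n\le F_1^n/n!$. Thus $F$ is bounded and satisfies $\mathcal AF=\nu F$, and stopping the martingale $e^{-\nu x}F(\lambda(x))$ at $\tau$ proves Eq. (22).

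The Laplace transform in $L$ of $\langle(L-\tau-\tau')_+\rangle$ is $\nu^{-2}\langle e^{-\nu\tau}\rangle\langle e^{-\nu\tau'}\rangle$. Equations (11) and (22) therefore give $\langle\ln T\rangle$ at all lengths. Two limits are particularly simple.

### A. Crossover to the periodic system

Let $q\to\infty$ with $2q\rho^2\to y<\infty$. Then, in distribution,
$$2\tau/\xi_1-\ln2q\ \longrightarrow\ -\ln|\sqrt y+Z|^2, \tag{23}$$
where $Z$ is an isotropic complex Gaussian with $\langle|Z|^2\rangle=1$. In this regime the disorder acts as a Gaussian addition to the amplitude of each end mirror.

To prove this, use units of $\xi_0$, put $\kappa=q-1$, and take $r(0)=\rho$. For $x\le\tau$, Eq. (16) gives
$$e^{-\kappa x}r(x)=\rho+\int_0^xe^{-\kappa v}dB-\int_0^xe^{-\kappa v}r^2\,d\bar B .$$
Since $|r|\le1$, the stopped left side has mean square at most $\rho^2+1/\kappa\le c/q$, for a constant $c$. It follows that
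$${\rm Prob}(\tau\le x)\le ce^{2\kappa x}/q,\qquad \langle e^{-2\kappa\tau}\rangle\le c/q .$$
It also follows that the mean of $|r(x)|^4$ restricted to $x<\tau$ is at most $\min(1,ce^{2\kappa x}/q)$.

At $x=\tau$, the last integral therefore has mean square at most
$$\int_0^\infty\min(e^{-2\kappa v},c/q)\,dv=O(q^{-2}\ln q).$$
Extending the first integral to infinity changes it by $O(q^{-2})$ in mean square and turns it into $Z/\sqrt{2\kappa}$. Since $|r(\tau)|=1$, we obtain $\sqrt{2q}\,e^{-\kappa\tau}\to|\sqrt y+Z|$. In particular $\tau\to0$ in probability, so $\kappa\tau$ may be replaced by $q\tau$. This proves Eq. (23).

The exponential bound on ${\rm Prob}(\tau\le x)$ allows Eq. (23) to be used inside the average in Eq. (11). For reflectionless ends, two independent Gaussians enter, and ${\rm Prob}(|ZZ'|>v)=2vK_1(2v)$. Here $K_0$ and $K_1$ are modified Bessel functions. When $L/\xi_1-\ln q$ stays bounded, integration gives
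$$\langle\ln T\rangle=\frac L{\xi_1}-2K_0\big(4q\,e^{-L/\xi_1}\big)+o(1). \tag{24}$$
The peak is at $L\simeq\xi_1\ln(4q/v_*)$, where $v_*K_1(v_*)=1/2$.

### B. Localized system

For $q\to0$ at fixed $\rho$ and $\rho'$, the sum $\tau+\tau'$ is asymptotically Gaussian:
$$\frac{\tau+\tau'-L_c}{\sqrt{2\xi_0L_c}}\ \longrightarrow\ \mathcal N(0,1). \tag{25}$$
The slope (12) therefore changes as an error function, over a range small compared with $L_c$. This is the two-ended counterpart of the resonance front of Ref. [9].

To prove it, again use units of $\xi_0$, and let $U(\lambda)$ be the mean of $\tau$ for the starting point $\lambda$. The martingale $x+U(\lambda(x))-U(\lambda_0)$, stopped at $\tau$, ends at $\tau-\langle\tau\rangle$. Its quadratic variation is $2\int_0^\tau\chi\,dx$, where
$$\chi=\frac{\lambda}{1+\lambda}\Big(\frac{1-e^{-2q\lambda}}{2q\lambda}\Big)^2,\qquad 0\le1-\chi\le\frac1{1+\lambda}+\min(1,2q\lambda).$$

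Inserted in Eq. (19), the two terms of this bound contribute at most $\pi^2/6$ and $2$. The quadratic variation thus differs from $2\tau$ by a quantity of bounded mean. Hence ${\rm Var}\,\tau=2\langle\tau\rangle+O(1)$.

Since $\langle\tau\rangle\to\infty$, the quadratic variation divided by $2\langle\tau\rangle$ tends to 1 in probability. A continuous martingale is a Brownian motion run for the time given by its quadratic variation, so $\tau$ is asymptotically Gaussian. Adding the independent $\tau'$ proves Eq. (25).

## VI. Conclusion

We have obtained the mean logarithmic transmission of a random-phase chain for every length, scatterer strength, end reflectivity and gain profile. For uniform gain, the passage from short to long systems is governed by the sum of two independent crossing lengths. Its distribution function gives the slope of $\langle\ln T\rangle$, and its mean is the critical length. The same law holds for weakly disordered layered and tight-binding systems, where Eq. (20) connects the periodic and localized regimes. At weak gain the critical length grows as $2\xi_0\ln\xi_1$ and does not follow a square-root law.

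For the two models with a periodic background, our derivation covers the weak-disorder limit at fixed $q$, $\rho$ and $\rho'$, with $e^{4iK}\ne1$. It does not cover their band edges, the point $K=\pi/2$, or strong disorder with nonuniform phases. As in Refs. [3,4,7], $T$ is the stationary linear transmission, which ceases to describe the long-time output once a mode lases [12]. The length $L_c$ characterizes this stationary quantity, while Eq. (14) gives the mean number of lasing modes of the chain.
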